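\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{asum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\vk}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Convergence without finiteness or analyticity]
{Convergence of gradient flows of planar curves without finiteness or analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

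\begin{abstract}
We study the $L^2$-gradient flow of $\int f(\vk)\,ds$ on planar curves, where $f$ is
any smooth function with $f''>0$. The curves are closed, or have clamped or Navier ends.
We prove that every bounded solution converges to an equilibrium, with no hypothesis on
the set of equilibria and no analyticity of $f$. The order of the flow is optimal:
for each $k\ge1$ the statement fails for a functional $\int F(\vk,\dots,\pd_s^k\vk)\,ds$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For gradient flows of bending energies of curves, parabolic estimates usually give a
global solution which approaches equilibria along sequences of times
(see \cite{DKS,Lin}, the survey \cite{MPP}, and \cite{BP} for the existence theory in
higher order). A separate argument is needed to show that there is only one limit.

Novaga and Okabe \cite[Theorem 3.1]{NO} proved that a bounded solution of a geometric
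gradient flow of planar curves converges, provided that each energy level contains
finitely many equilibria. They applied this to $\int(\vk^2+\lambda^2)\,ds$ with distinct
end points. Later work replaced finiteness by the \L ojasiewicz--Simon inequality
\cite{Simon}: see Dall'Acqua, Pozzi and Spener \cite{DPS} for clamped curves, Mantegazza
and Pozzetta \cite{MP} for closed curves, and Pozzetta \cite{Poz} for $p$-elastic energies
in analytic manifolds. These results use the analyticity of the energy near the limit.
For scalar second order parabolic equations on an interval, neither hypothesis is needed,
by the theorems of Zelenyak \cite{Zel} and Matano \cite{Mat}.

Our aim is to decide when the finiteness hypothesis of \cite{NO} can simply be deleted.
We consider local functionals which are invariant under rigid motions,
\begin{equation}\label{general}
\int_\gm F(\vk,\pd_s\vk,\dots,\pd_s^k\vk)\,ds ,
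\end{equation}
where $F$ is smooth and has positive second derivative in its last variable. The gradient
flow has order $2k+4$. We obtain the following answer.
\begin{enumerate}
\item[(i)] If $k=0$, every bounded solution converges. This holds for every $F$, for closed
curves, and for all clamped, Navier or mixed boundary data (Theorem \ref{main}).
If $F$ is positive and uniformly convex, then every solution is global and bounded, and
hence converges (Theorem \ref{uncond}).
\item[(ii)] For every $k\ge1$, there is a coercive $F$ whose flow has a bounded solution
which does not converge (Theorem \ref{counter}).
\end{enumerate}
Statement (i) cannot be obtained by verifying either of the earlier hypotheses, since both
can fail in this class (Proposition \ref{example}). We do not treat densities that depend
on the position or on the tangent direction.

Convergence without analyticity is classical when the linearized operator has a kernel of
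dimension at most one; see Hale and Raugel \cite{HR} and Brunovsk\'y and Pol\'a\v cik
\cite{BrP}. For fourth order problems the kernel may have dimension two. This is enough
room for non-convergence, as shown for semilinear heat equations in \cite{PR,PS}, where a
flat function in the style of Palis and de Melo \cite{PdM} is placed on a two-dimensional
center manifold. We adapt that scheme to prove (ii). To prove (i), we use the classical
conservation of force and moment along an equilibrium (compare \cite{LS}). It shows that a
continuum of equilibria with two-dimensional kernels requires special boundary data, and
for those data it determines the form of the reduced energy.

The paper is organized as follows. Section \ref{abstract} contains an abstract length
estimate, which replaces the \L ojasiewicz--Simon inequality. In Section \ref{geometric}
we state and prove the main theorem. Section \ref{application} applies it to uniformly
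convex densities, and Section \ref{higher} treats $k\ge1$. The two appendices contain the
a priori estimates.

\section{Approximate gradient flows}\label{abstract}

In this section we fix a constant $C_0\ge1$ and a continuous function
$g:[0,\infty)\to(0,\infty)$ with
\[
\lim_{t\to\infty}g(t)=0,\qquad E(t):=\int_t^\infty g^2<\infty .
\]
Later $g$ will be the speed of a gradient flow, and $E$ the energy still to be dissipated.

\begin{dfn}
Let $\Phi$ be a smooth function of finitely many variables. A $C^1$ curve $z$, defined on
an interval of times, is a \emph{shadow} for $\Phi$ if
\begin{equation}\label{shadow}
|\dot z|\le C_0g,\qquad |\nabla\Phi(z)|\le C_0g,\qquad |E-\Phi(z)|\le C_0g^2 .
\end{equation}
\end{dfn}

We shall apply the next lemma to $q=E-\Phi(z)$.

\begin{lem}\label{length}
Let $K\ge1$ and $\ve_K=1/(400K^5)$. On $[t_1,t_2]$, let $q$ be $C^1$ and let $N,W$ be
Lipschitz. Suppose that almost everywhere
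\[
|q|\le K^2g^2,\quad 0\le N\le Kg,\quad |\dot W|\le Kg,\quad |\dot N|\le\ve_Kg,\quad
\dot q+N\dot W\le-\tfrac12g^2 .
\]
Then
\[
\int_{t_1}^{t_2}g\,dt\le 4K\bigl(W(t_1)-W(t_2)\bigr)+40K^4\bigl(g(t_1)+g(t_2)\bigr).
\]
\end{lem}

\begin{proof}
Put $\Lambda=10K^2$ and $Q=q/\max\{N,\sqrt{|q|}/\Lambda\}$, with $Q=0$ where $q=N=0$.
Then $Q$ is continuous and $|Q|\le\Lambda\sqrt{|q|}\le10K^3g$. By continuity,
\begin{equation}\label{qdot}
\dot q\le-\tfrac12g^2+KNg
\end{equation}
at every time. Hence $q=N=0$ only at finitely many times, and $Q$ is locally Lipschitz
elsewhere. At almost every time with $|q|\le\Lambda^2N^2$ we have
\[
\dot Q+\dot W=\frac{\dot q+N\dot W}{N}-\frac{q\dot N}{N^2}
\le-\frac g{2K}+\Lambda^2\ve_Kg=-\frac g{4K}.
\]
If $|q|>\Lambda^2N^2$, then $N\le Kg/\Lambda$, and \eqref{qdot} gives $\dot q\le-g^2/4$.
At almost every such time,
\[
\dot Q+\dot W\le\frac{\Lambda\dot q}{2\sqrt{|q|}}+Kg\le-\frac{\Lambda g}{8K}+Kg\le-\frac g{4K}.
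\]
Integration gives the claim.
\end{proof}

\begin{lem}\label{onevar}
Let $\Phi$ be smooth near $\bar a\in\R$, with $\Phi''(\bar a)=0$. There is $\delta>0$ with
the following property. If $a_j:[t_j,t_j']\to[\bar a-\delta,\bar a+\delta]$ are shadows
for $\Phi$ and $t_j\to\infty$, then $\int_{t_j}^{t_j'}g\,dt\to0$.
\end{lem}

\begin{proof}
Take $K=C_0$, and choose $\delta$ so that $C_0|\Phi''|\le\ve_K$ on
$[\bar a-\delta,\bar a+\delta]$. The functions
\[
q=E-\Phi(a_j),\qquad N=|\Phi'(a_j)|,\qquad W=\int_{\bar a}^{a_j}\sgn\Phi'(a)\,da
\]
satisfy $\dot q+N\dot W=-g^2$, so Lemma \ref{length} applies. By \eqref{shadow},
$|W(t_j)-W(t_j')|$ is at most the measure of the set
\[
\Bigl\{a:\ |a-\bar a|\le\delta,\ \ 0<|\Phi'(a)|\le C_0\sup_{t\ge t_j}g(t)\Bigr\},
\]
and this measure tends to zero.
\end{proof}

The next lemma concerns the one function of two variables that we shall have to analyze.
It says that shadows cannot drift in the direction of decreasing $\rho$.

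\begin{lem}\label{twovar}
Let $\bar\rho>|\bar e|$, and let $\Delta$ be smooth near $\bar e$ with
$\Delta(\bar e)=\Delta'(\bar e)=0$. Put
\[
\Phi(e,\rho)=\int_{\bar e}^e\frac{\Delta(u)\,du}{\sqrt{\rho^2-u^2}},\qquad
J(e)=\Bigl|\int_{\bar e}^e|\Delta(u)|\,du\Bigr| .
\]
If $\delta>0$ is small enough, there is no sequence of shadows $(e_j,\rho_j)$ for $\Phi$,
on intervals $[t_j,t_j']$ with $t_j\to\infty$, such that $e_j\to\bar e$ uniformly and
\[
J(e_j)\le C_0E,\qquad \bar\rho-\delta=\rho_j(t_j')\le\rho_j\le\rho_j(t_j)=\bar\rho .
\]
\end{lem}

\begin{proof}
Suppose that such a sequence exists. Take $j$ so large that $|e_j-\bar e|\le\delta$ and
$g\le\delta$ on $[t_j,t_j']$, and drop the index from $e_j,\rho_j$. The constants $C$ below
do not depend on $\delta$ or $j$. Let $\psi(e)=\Phi(e,\bar\rho)$ and
$\beta=\bar\rho/(\bar\rho^2-\bar e^2)>0$. The formula for $\Phi$ gives
\begin{equation}\label{freeze}
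|\Phi-\psi|+|\Phi_\rho+\beta\psi|\le C\delta J,\qquad
|\Phi_e-\psi'|\le C\delta|\Phi_e| .
\end{equation}
Hence $J\le C_0E\le C_0(\psi+C\delta J+C_0g^2)$. For small $\delta$ it follows that
\[
0\le J\le2C_0(\psi+C_0g^2),\qquad\text{and so}\qquad |\psi|-\psi\le2C_0g^2 .
\]
Since $|\nabla\Phi|\le C_0g$, we get $\beta|\psi|\le C_0g+C\delta(|\psi|+g^2)$ from
\eqref{freeze}, and then $|\psi|+|\psi'|+J\le Cg$. Therefore
\begin{equation}\label{phidot}
\Bigl|\frac d{dt}\Phi(e,\rho)-\bigl(\psi'\dot e-\beta|\psi|\dot\rho\bigr)\Bigr|\le C\delta g^2 .
\end{equation}

Let $N=\beta|\psi(e)|+\delta|\psi'(e)|$. Let $w(e)$ be a primitive of the function which
equals $\psi'/N$ where $N>0$ and vanishes elsewhere. Then $w$ is $\delta^{-1}$-Lipschitz.
With $W=w(e)-\rho$ we have $N\dot W=\psi'\dot e-N\dot\rho$. By \eqref{phidot}, the function
$q=E-\Phi$ satisfies
\[
\dot q+N\dot W\le-g^2+C\delta g^2\le-\tfrac12g^2
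\]
if $\delta$ is small. Fix such a $\delta$ and take $K=C/\delta$. Since
$\psi'(\bar e)=\psi''(\bar e)=0$, we have $|\dot N|\le\ve_Kg$ for large $j$. Moreover
$W(t_j)-W(t_j')\to-\delta$. Lemma \ref{length} now gives $0\le-4K\delta+o(1)$, which is
impossible.
\end{proof}

\section{Gradient flows of curvature functionals}\label{geometric}

We write $v^\perp$ for the counterclockwise rotation of $v\in\R^2$ by $\pi/2$. An immersed
curve $\gm:[0,1]\to\R^2$ has arclength $s$, length $L$, tangent
$\tau=\tau(\theta)=(\cos\theta,\sin\theta)$, normal $\nu=\tau^\perp$ and curvature
$\vk=\theta_s$. Angles are taken modulo $2\pi$. Let
\[
\mE(\gm)=\int_\gm f(\vk)\,ds,\qquad f\in C^\infty(\R),\quad f''>0 .
\]
Put $m=f'(\vk)$ and $n=m_s$. Let $h$ be the Legendre transform of $f$, defined on the open
interval $f'(\R)$. Thus $h(m)=\vk m-f(\vk)$, $h'(m)=\vk$ and $h''>0$. Set
\[
P=h(m)\tau+n\nu,\qquad G=m_{ss}+\vk h(m),\qquad\text{so that}\quad P_s=G\nu .
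\]
A variation $\varphi=\delta\gm$ gives $\delta\theta=\varphi_s\cdot\nu$,
$\delta(ds)=\varphi_s\cdot\tau\,ds$ and
$\delta\vk=(\delta\theta)_s-\vk\,\varphi_s\cdot\tau$. Hence
\begin{equation}\label{firstvar}
\delta\mE=\bigl[m\,\delta\theta-P\cdot\varphi\bigr]_0^L+\int_\gm G\,\nu\cdot\varphi\,ds .
\end{equation}

By a \emph{solution} we mean a smooth family of immersions $\gm(\cdot,t)$, $0\le t<T$, with
\begin{equation}\label{flow}
\pd_t\gm\cdot\nu=-G .
\end{equation}
Either the curves are smoothly closed, or at each end $i\in\{0,1\}$ we impose one of the
conditions
\begin{equation}\label{bc}
\gm=p_i,\ \ \theta=\vartheta_i\quad\text{(clamped)},\qquad\qquad
\gm=p_i,\ \ f'(\vk)=0\quad\text{(Navier)}.
\end{equation}
The data $p_i,\vartheta_i$ are arbitrary, and $p_0=p_1$ is allowed. The symmetric Navier
condition $\vk=\alpha$ of \cite{NO} is included, because replacing $f$ by
$f(\vk)-f'(\alpha)\vk$ does not change $G$. By \eqref{firstvar},
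\begin{equation}\label{energy}
\frac d{dt}\mE(\gm)=-g^2,\qquad g(t):=\|G\|_{L^2(ds)} .
\end{equation}
Unless stated otherwise, curves are parametrized with constant speed. On closed curves we
let the point $\gm(0,t)$ move in the normal direction.

Our only hypothesis is the regularity assumption of \cite{NO}.

\begin{asum}[\bf Boundedness]\label{bounded}
The solution exists for all $t\ge0$. Its length and each of the norms
$\|\pd_s^j\vk\|_{L^\infty}$, $j\ge0$, are bounded in time.
\end{asum}

The length is then also bounded away from zero. Indeed $L\ge|p_1-p_0|$, and
$\int|\vk|\,ds\ge\pi$ if the end points coincide. Our main result is the following.

\begin{thm}\label{main}
Let $f\in C^\infty(\R)$ satisfy $f''>0$. Let $\gm$ be a solution of \eqref{flow}, closed or
subject to \eqref{bc}, which satisfies Assumption \ref{bounded}. Then $\gm(\cdot,t)$
converges in the $C^\infty$-topology to a stationary solution as $t\to\infty$.
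\end{thm}

For the rest of this section $\gm$ is as in the theorem. The energy decreases to a finite
limit $\mE_\infty$, and $E(t):=\mE(\gm(t))-\mE_\infty=\int_t^\infty g^2$. Lemma
\ref{speed} in Appendix A gives $\frac d{dt}g^2\le Cg^2$. Thus $g\to0$, and if $g$ vanishes
at some time, then it vanishes afterwards. So we may assume that $g>0$, as in Section
\ref{abstract}.

The tangential velocity $U$ satisfies $U(0,t)=0$ and $U_s+\vk G=\dot L/L$, where
$\dot L=\int\vk G\,ds$. Hence
\begin{equation}\label{velocity}
|\dot L|+\|\pd_t\gm\|_{L^2(0,1)}\le Cg .
\end{equation}
By Assumption \ref{bounded} it suffices to prove convergence in $L^2$. In particular, the
theorem holds if $\int_0^\infty g<\infty$.

\subsection{Reduction to finite dimensions}

Reversing the orientation replaces $f(\vk)$ by $f(-\vk)$. We may therefore assume that the
first end is clamped whenever some end is. If the curves are closed, we move each of them
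rigidly so that it satisfies the clamped conditions with $p_0=p_1=0$ and
$\vartheta_0=\vartheta_1=0$. This does not affect $m,n,L,\mE$ or $g$. In the closed case
we shall prove that $\int_0^\infty g<\infty$.

Along any curve, $\xi=(\gm,\theta,m,n)$ solves
\begin{equation}\label{ode}
\xi_s=\bigl(\tau(\theta),\,h'(m),\,n,\,-h(m)h'(m)\bigr)+(0,0,0,G).
\end{equation}
A curve with $G=0$ is called an \emph{extremal}. An extremal which satisfies the boundary
condition at its first end is determined by $z=(\zeta,\ell)$. Here $\ell$ is its length, and
$\zeta$ is the pair of free initial values:
\[
\zeta=(m_0,n_0)\ \text{ at a clamped end},\qquad
\zeta=(\theta_0,n_0)\ \text{ at a Navier end}.
\]
We denote this extremal by $\sigma_z$ and its final point by $x_1$. We write
$\theta_i,\tau_i,\nu_i,\vk_i,m_i,n_i$ for the values at its ends. Along $\sigma_z$ the
vector $P$ is constant and $m_s=P\cdot\nu$. With $\rho=|P|$, this gives
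\begin{equation}\label{conserved}
m_1=m_0+P\cdot(x_1-p_0)^\perp,\qquad h(m_i)=P\cdot\tau_i,\qquad n_i=P\cdot\nu_i,\qquad
\rho^2=h(m_i)^2+n_i^2 .
\end{equation}

If the second end is clamped, define
\[
S(z)=(x_1-p_1,\ \theta_1-\vartheta_1),\qquad
\Phi(z)=\mE(\sigma_z)-\mE_\infty+P\cdot(x_1-p_1)-m_1(\theta_1-\vartheta_1).
\]
If it is a Navier end, define
\[
S(z)=(x_1-p_1,\ m_1),\qquad \Phi(z)=\mE(\sigma_z)-\mE_\infty+P\cdot(x_1-p_1).
\]
The zeros of $S$ correspond to stationary solutions. We use $S$ and $\Phi$ only near these
zeros, where $\theta_1-\vartheta_1$ is read as a small real number. By \eqref{firstvar},
$d\mE(\sigma_z)=m_1\,d\theta_1-P\cdot dx_1$. In the two cases we obtain, respectively,
\begin{equation}\label{dPhi}
d\Phi=(x_1-p_1)\cdot dP-(\theta_1-\vartheta_1)\,dm_1,\qquad
d\Phi=(x_1-p_1)\cdot dP+m_1\,d\theta_1 .
\end{equation}
In particular $|d\Phi|\le C|S|$. Note also that $\pd_\ell S\ne0$, since
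$\pd_\ell x_1=\tau_1$.

\begin{lem}\label{track}
For large $t$ there is a $C^1$ curve $z(t)$, contained in a compact subset of the domain of
$S$, such that
\[
|\dot z|+|S(z)|+\|\gm-\sigma_z\|_{C^2([0,1])}\le Cg .
\]
\end{lem}

\begin{proof}
Let $\phi_s$ be the local flow of \eqref{ode} with $G=0$. The values of $\xi$ stay in a
compact set, so $\phi_{-s}(\xi)$ is defined for $s$ in a fixed interval $[0,s_0]$. Choose
$\chi\in C_c^\infty(0,1)$ with integral one, such that $yL(t)<s_0$ for all $t$ and all $y$
in its support. Let $\zeta(t)$ consist of the two relevant components of
\[
\int_0^1\chi(y)\,\phi_{-yL(t)}\bigl(\xi(y,t)\bigr)\,dy ,
\]
where $\theta$ is lifted continuously. Put $z=(\zeta,L)$.

The derivative of $\phi_{-s}(\xi)$ along the curve is $O(|G|)$, so the integral equals
$\xi(0,t)+O(g)$. By Gronwall's inequality, $\sigma_z$ is defined for large $t$, and its
state differs from $\xi$ by $O(g)$ uniformly. This proves all the claims except the bound
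on $\dot z$.

The integrand is, locally, a smooth function of $y,L,\gm,\gm_y,\gm_{yy},\gm_{yyy}$, and has
compact support in $y$. We differentiate in $t$ and integrate by parts to remove all
derivatives from $\pd_t\gm$. Assumption \ref{bounded} and \eqref{velocity} then give
$|\dot z|\le Cg$. For closed curves $z$ is unchanged by rigid motions, so this computation
can be made on the original solution.
\end{proof}

Let $\Omega$ be the set of limit points of $z(t)$ as $t\to\infty$. It is nonempty, compact
and connected, and $S=0$ on $\Omega$.

A \emph{reduction} at $\bar z\in\Omega$ is a submanifold $M\ni\bar z$ of dimension
$\dim\ker dS(\bar z)$, together with a smooth local retraction $\pi$ onto $M$ such that
$|z-\pi(z)|\le C|S(z)|$ near $\bar z$. Reductions exist: one can take the zero set of a
maximal family of components of $S$ with independent differentials at $\bar z$.

\begin{lem}\label{reduce}
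Let $(M,\pi)$ be a reduction at $\bar z\in\Omega$.
\begin{enumerate}
\item[(a)] For some $C_0$, the curve $\pi(z(t))$ is a shadow for $\Phi|_M$ as long as $z(t)$
is near $\bar z$.
\item[(b)] The first and second derivatives of $\Phi|_M$ vanish at $\bar z$.
\item[(c)] If $\Phi|_M$ depends on at most one coordinate in some chart at $\bar z$, then
$\int_0^\infty g<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The estimate of Lemma \ref{track} also holds for $\pi(z)$. Together with \eqref{dPhi},
it gives the first two inequalities in \eqref{shadow}. For the third, we expand $\mE$ in
$C^2$ around $\sigma_{\pi(z)}$ and use \eqref{firstvar}:
\[
\mE(\gm)=\mE(\sigma_{\pi(z)})+P\cdot(x_1-p_1)
+m_1\bigl(\theta_\gm(1)-\theta_1\bigr)-m_0\bigl(\theta_\gm(0)-\theta_0\bigr)+O(g^2).
\]
Here $\theta_\gm$ is the tangent angle of $\gm$. The term with $m_0$ vanishes. At a clamped
second end $\theta_\gm(1)=\vartheta_1$, while at a Navier end the term with $m_1$ is
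$O(g^2)$. So $E=\Phi(\pi(z))+O(g^2)$.

(b) The inequality $|z-\pi(z)|\le C|S(z)|$ implies $\ker dS(\bar z)\subset T_{\bar z}M$, and
these spaces have the same dimension. Hence $|d\Phi|\le C|S|\le C|z-\bar z|^2$ on $M$.

(c) By (a), (b) and Lemma \ref{onevar}, there is a closed ball $B$ around $\bar z$ such that
$\int_{t_j}^{t_j'}g\to0$ whenever $t_j\to\infty$ and $z([t_j,t_j'])\subset B$. Choose
$t_j\to\infty$ with $z(t_j)\to\bar z$. Since $|\dot z|\le Cg$, for large $j$ the curve cannot
reach $\pd B$ after time $t_j$. So it stays in $B$, and the Cauchy criterion gives (c).
\end{proof}

\begin{lem}\label{force}
Suppose that the first end is clamped, and that $\dim\ker dS=2$ and $\vk_0\ne0$ at
$\bar z\in\Omega$. Suppose also that $\vk_1\ne0$ if the second end is clamped, and that
$n_1\ne0$ if it is a Navier end. Then the zero set $M$ of the last component of $S$ is a
reduction, with a retraction that changes only $\ell$. The vector $P$ is a coordinate system
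on $M$, and
\[
\nabla_P\Phi=x_1-p_1 .
\]
\end{lem}

\begin{proof}
Since $\pd_\ell\theta_1=\vk_1$ and $\pd_\ell m_1=n_1$, the implicit function theorem
represents $M$ as a graph over $\zeta$ and gives the retraction. The map
$(m_0,n_0)\mapsto P=h(m_0)\tau_0+n_0\nu_0$ has Jacobian $\vk_0$. The formula for the
gradient is \eqref{dPhi}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $\gm$ does not converge. Then $\int_0^\infty g=\infty$, and Lemma
\ref{reduce}(c) shows that
\begin{equation}\label{star}
\text{there is no reduction on which $\Phi$ depends on at most one coordinate.}
\end{equation}
In particular $\dim\ker dS=2$ at every point of $\Omega$. Put $d=p_1-p_0$.

\smallskip
\emph{Step 1: symmetric boundary data.}
Suppose first that $d=0$ and both ends are Navier ends. Then
$M=\{(x_1-p_1)\cdot\tau_1=0\}$ is a reduction, and it is a graph over $(\theta_0,n_0)$. By
invariance under rotations about $p_0$, the function $\Phi|_M$ depends only on $n_0$. This
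contradicts \eqref{star}.

Suppose next that $d=0$ and both ends are clamped with $\vartheta_0=\vartheta_1$. This case
includes closed curves. By \eqref{conserved},
\begin{equation}\label{periodic}
|m_1-m_0|+|n_1-n_0|\le C|S| .
\end{equation}
Fix $\bar z\in\Omega$. Along $\sigma_{\bar z}$, the pair $(m,n)$ is a periodic solution of
the planar system $m_s=n$, $n_s=-hh'$, whose Hamiltonian is $\rho^2/2$.

If this solution is constant, then $\sigma_{\bar z}$ is a circle, possibly multiply covered,
and $P=0$. Let $\mu$ be the local inverse of $h$ near $m_0$. Lemma \ref{force} gives
$\nabla_P\Phi=\int\mu'(P\cdot\tau(\theta))\,\tau(\theta)\,d\theta$, where the interval of
integration is fixed. The Hessian of $\Phi$ at $P=0$ is therefore
$\mu''(0)\int\tau\otimes\tau\,d\theta\ne0$. This contradicts Lemma \ref{reduce}(b).

If the solution is not constant, then $\rho>0$ and $d\rho\ne0$ at $\bar z$. The nearby orbits
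are periodic, with a period $\ell(\rho)$ which depends smoothly on $\rho$ and equals $\ell$
at $\bar z$. By \eqref{periodic}, $M=\{\ell=\ell(\rho)\}$ is a reduction. On $M$ we have
$(m_1,n_1)=(m_0,n_0)$. Since $P\ne0$, \eqref{conserved} shows that $\theta_1=\vartheta_1$ and
that $x_1-p_1$ is parallel to $P$. By \eqref{dPhi}, $\Phi|_M$ depends only on $\rho$, which
contradicts \eqref{star}.

From now on we exclude these cases, so the curves are open. If $\Omega$ were a point, $\gm$
would converge by Lemma \ref{track}. For fixed $\zeta$ the zeros of $S(\zeta,\cdot)$ are
isolated. As $\Omega$ is connected, we conclude that
\begin{equation}\label{many}
\zeta\text{ takes uncountably many values on }\Omega .
\end{equation}

\emph{Step 2: consequences of a two-dimensional kernel.}
Fix a point of $\Omega$. Since $\pd_\ell\notin\ker dS$, every variation of $\zeta$ can be
completed by a variation of $\ell$ to an element of $\ker dS$. For such an element,
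\eqref{conserved} gives
\[
\delta m_1=\delta m_0+\delta P\cdot d^\perp .
\]
Moreover $\delta m_1=0$ if the second end is a Navier end, and
$\vk_1\delta m_1=\delta P\cdot\tau_1$ if it is clamped. The variations of the single initial
values give
\[
\begin{array}{lll}
\delta n_0=1:\quad & \delta P=\nu_0,\quad & \delta m_1=\tau_0\cdot d,\\[2pt]
\delta m_0=1: & \delta P=\vk_0\tau_0,\quad & \delta m_1=1-\vk_0\,\nu_0\cdot d,\\[2pt]
\delta\theta_0=1: & \delta P=P^\perp, & \delta m_1=P\cdot d .
\end{array}
\]

If both ends are Navier ends, we get $\tau_0\cdot d=P\cdot d=0$. Since $d\ne0$, this leaves
two values of $\theta_0$ and forces $n_0=0$, contradicting \eqref{many}. So the first end is
clamped. If the second is a Navier end, then
\begin{equation}\label{CN}
\tau_0\cdot d=0,\qquad \vk_0\,\nu_0\cdot d=1 .
\end{equation}
If both ends are clamped, then
\begin{equation}\label{CC}
\vk_1\,\tau_0\cdot d=\nu_0\cdot\tau_1,\qquad
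\vk_1(1-\vk_0\,\nu_0\cdot d)=\vk_0\,\tau_0\cdot\tau_1 .
\end{equation}
Suppose that $\tau_0\cdot d\ne0$ in \eqref{CC}. The first equation determines $\vk_1$ from
the boundary data. The second then determines $\vk_0$: this is clear if $\vk_1\ne0$, and if
$\vk_1=0$ then $\tau_1=\pm\tau_0$ and $\vk_0=0$. Finally, the identity
$m_1=m_0+h(m_0)\tau_0\cdot d^\perp+n_0\,\tau_0\cdot d$ determines $n_0$. This again
contradicts \eqref{many}.

After a rotation, we are therefore left with
\[
\tau_0=(1,0),\qquad d=r\nu_0\ \ (r\in\R),\qquad P=(e,n_0),\quad e:=h(m_0).
\]
If the second end is a Navier end, then $r\vk_0=1$ on $\Omega$. If it is clamped, then
$\tau(\vartheta_1)=\iota\tau_0$ with $\iota=\pm1$, and $(r,\iota)\ne(0,1)$ by Step 1. In the
latter case \eqref{CC} also shows that $\vk_0$ and $\vk_1$ vanish at the same points of
$\Omega$.

\smallskip
\emph{Step 3: the reduced energy.}
The first identity in \eqref{conserved} now reads
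\begin{equation}\label{moment}
m_1-m_0+re=P\cdot(x_1-p_1)^\perp .
\end{equation}
Fix a point of $\Omega$ with $\vk_0\ne0$. Let $\mu_0(e)$ be the solution of $h(\mu_0)=e$ near
its value of $m_0$. At a clamped second end, let $\mu_1(e)$ be the solution of
$h(\mu_1)=\iota e$ near its value of $m_1$. At a Navier end, let $\mu_1=0$. Put
\[
\Delta(e)=\mu_1(e)-\mu_0(e)+re .
\]
Near the chosen point we have $m_0=\mu_0(e)$ and $m_1=\mu_1(e)+O(|S|)$. So \eqref{moment}
gives
\begin{equation}\label{DeltaS}
|\Delta(e)|\le C|S| .
\end{equation}
If Lemma \ref{force} applies, then $m_1=\mu_1(e)$ on $M$, and \eqref{moment} becomes
\begin{equation}\label{transport}
n_0\,\pd_e\Phi-e\,\pd_{n_0}\Phi=\Delta(e)\quad\text{on }M .
\end{equation}

We claim that $m_0$ is constant on $\Omega$. Otherwise the second end is clamped, by
\eqref{CN}, and $m_0(\Omega)$ is a nondegenerate interval. For every $m$ in this interval,
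\eqref{conserved} and \eqref{moment} give $h(m-rh(m))=\iota h(m)$. Choose a point of $\Omega$
at which $m_0$ is interior to the interval and $h(m_0)h'(m_0)\ne0$. Lemma \ref{force} applies
there, $P\ne0$, and $\Delta$ vanishes identically nearby. By \eqref{transport}, $\Phi|_M$
depends only on $\rho$. This contradicts \eqref{star} and proves the claim.

Thus $m_0$, $e=\bar e$ and $m_1=m_0-r\bar e$ are constant on $\Omega$. By \eqref{many},
\begin{equation}\label{rhoint}
\rho(\Omega)\text{ is a nondegenerate interval.}
\end{equation}

\emph{Step 4: the case $\vk_0=0$.}
Here the second end is clamped and $\vk_1=0$, so $m_0=m_1$ is the minimum point of $h$. It
follows that $r\bar e=0$ and $\iota\bar e=\bar e$. Since $(r,\iota)\ne(0,1)$, we get
$\min h=\bar e=0$.

Consider a point of $\Omega$ with $\rho=|n_0|>0$, and let $\psi$ be the angle from $P$ to
$\tau$ along the extremal. Then $h(m)=\rho\cos\psi$. The zeros of $\vk$ are simple, because
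$|n|=\rho$ there. Between two consecutive zeros, $\psi$ is strictly monotone and covers
$(-\pi/2,\pi/2)$. Since $\int h(m)\,ds=P\cdot d=n_0r$, we obtain
\[
|r|=\sum_\pm j_\pm\int_{-\pi/2}^{\pi/2}\frac{\cos\psi\,d\psi}{k_\pm(\rho\cos\psi)} .
\]
Here $j_\pm$ is the number of arcs on which $\pm\vk>0$, so that $j_++j_-\ge1$, and $k_\pm(u)$
is the value of $|h'|$ at the point where $h=u$ and $\pm h'>0$. The functions $k_\pm$ are
strictly increasing. Hence each pair $(j_+,j_-)$ allows at most one value of $\rho$. This
contradicts \eqref{rhoint}.

\smallskip
\emph{Step 5: the case $\vk_0\ne0$.}
Write $e(t),\rho(t)$ for the values at $z(t)$, so that $e(t)\to\bar e$. The function $\Delta$
is the same at all points of $\Omega$. By compactness and \eqref{DeltaS}, we have
$|\Delta(e(t))|\le Cg(t)$ for all large $t$. Hence
\begin{equation}\label{JE}
\Bigl|\int_{\bar e}^{e(t)}|\Delta(u)|\,du\Bigr|\le\int_t^\infty|\Delta(e)|\,|\dot e|\le CE(t).
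\end{equation}

By \eqref{rhoint}, we can choose $\bar\rho$ and $\delta_0>0$ such that
$[\bar\rho-\delta_0,\bar\rho]$ lies in the interior of $\rho(\Omega)$. There are times
$t_j\to\infty$ with $\rho(t_j)=\bar\rho$, after which $\rho$ reaches $\bar\rho-\delta_0$
before it returns to $\bar\rho$. Passing to a subsequence, we have $z(t_j)\to\bar z\in\Omega$.
Since $\bar\rho>\min_\Omega\rho\ge|h(m_i)|$, both $n_0$ and $n_1$ are nonzero at $\bar z$. So
Lemma \ref{force} applies, and $(e,\rho)$ are coordinates on $M$. In these coordinates
\eqref{transport} reads
\begin{equation}\label{Phie}
\Phi_e=\pm\frac{\Delta(e)}{\sqrt{\rho^2-e^2}},
\end{equation}
where the sign is that of $n_0$. Lemma \ref{reduce}(b) gives
$\Delta(\bar e)=\Delta'(\bar e)=0$.

For small $\delta>0$, let $t_j'$ be the first time after $t_j$ at which
$\rho=\bar\rho-\delta$. The retraction does not change $(e,\rho)$, and $|z-\pi(z)|\le Cg$ as
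long as $z$ is in its domain. By continuity, for large $j$ the curve $z$ therefore stays
within distance $C\delta$ of $\bar z$ on $[t_j,t_j']$. Thus $(e,\rho)$ is a shadow for
$\Phi|_M$ on these intervals, with $C_0$ independent of $\delta$.

Letting $j\to\infty$ in the last inequality of \eqref{shadow}, we find $\Phi(\bar e,\rho)=0$
for $\bar\rho-\delta\le\rho\le\bar\rho$. For these $\rho$, \eqref{Phie} shows that $\Phi$ is
the function of Lemma \ref{twovar}, with $\pm\Delta$ in place of $\Delta$. In view of
\eqref{JE}, this contradicts Lemma \ref{twovar}. The proof is complete. \qed

\section{Application to uniformly convex densities}\label{application}

For a large class of densities, Assumption \ref{bounded} can be removed as well.

\begin{thm}\label{uncond}
Let $f\in C^\infty(\R)$ satisfy $f>0$ and $\inf f''>0$. Then every solution of \eqref{flow},
closed or subject to \eqref{bc}, extends to all $t\ge0$ and converges in the
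$C^\infty$-topology to a stationary solution.
\end{thm}

No upper bound on the growth of $f$ is required. In Appendix B we show that the solution
extends and is bounded, and then Theorem \ref{main} applies. The choice
$f=\vk^2-2\alpha\vk+\lambda^2$ with $|\alpha|<|\lambda|$ gives the three applications in
\cite[Section 4]{NO}.

We now show that the hypotheses of the earlier convergence results can fail in this class.

\begin{prop}\label{example}
There are $f$ as in Theorem \ref{uncond}, points $p_0\ne p_1$, and a stationary solution
$\gm_*$ with two Navier ends, such that
\begin{enumerate}
\item[(a)] uncountably many stationary solutions have energy $\mE(\gm_*)$;
\item[(b)] $\gm_*$ is a $C^\infty$-limit of stationary solutions whose energy differs from
$\mE(\gm_*)$.
\end{enumerate}
In particular, no inequality $|\mE-\mE(\gm_*)|^{\beta}\le C\|G\|_{L^2}$ with $\beta>0$ holds
near $\gm_*$.
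\end{prop}

\begin{proof}
We start from $f=1+\vk^2$. The inverse of $h$ on $\{m\ge0\}$ is $\mu(e)=2\sqrt{1+e}$. For
$\rho>1$, consider the extremal with $P=(\rho,0)$ between two consecutive zeros of $m$, with
$m>0$ in between. On it $m=\mu(\rho\cos\theta)$. Put
\[
A(\rho)=\int_{\{|\theta|<\pi,\ \rho\cos\theta>-1\}}\mu(\rho\cos\theta)\,d\theta .
\]
Since $ds=\mu'(\rho\cos\theta)\,d\theta$ and $f=m\vk-h$, this arc has chord $(A'(\rho),0)$ and
energy $A-\rho A'$. It depends smoothly on $\rho$. We have $A'\to-\infty$ as
$\rho\downarrow1$, and $\sqrt\rho\,A'$ has a finite positive limit as $\rho\to\infty$. So $A'$
attains a maximum $R>0$ at some $\rho_*>1$, where $A''(\rho_*)=0$.

Let $\omega(x)=e^{-1/x}\sin(1/x)$ for $x>0$, and $\omega(x)=0$ for $x\le0$. Let
$\chi\in C_c^\infty(-1,1)$ equal one near zero. The functions
\[
a(\rho)=\chi\Bigl(\frac{\rho-\rho_*}\ve\Bigr)
\bigl[A(\rho_*)+R(\rho-\rho_*)+\omega(\rho-\rho_*)-A(\rho)\bigr]
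\]
are bounded in $C^3$ as $\ve\to0$, because the bracket vanishes to third order at $\rho_*$.
By Schl\"omilch's inversion formula \cite[\S11.81]{WW}, the smooth function
\[
b(e)=\frac e\pi\int_0^{\pi/2}a'(e\sin\phi)\,d\phi
\qquad\text{satisfies}\qquad
\int_{-\pi/2}^{\pi/2}b(\rho\cos\theta)\,d\theta=a(\rho).
\]
It vanishes for $e\le\rho_*-\ve$. The integrand defining $b$ is supported on a set of measure
$O(\sqrt\ve)$, so $\|b\|_{C^2([0,3\rho_*])}=O(\sqrt\ve)$.

We cut $b$ off between $2\rho_*$ and $3\rho_*$ and add it to $\mu$. For small $\ve$ the new
function still has $\mu'>0>\mu''$. It defines a new $h$, and hence a new smooth $f$ with
$f''>0$. This $f$ equals $1+\vk^2$ outside a compact subset of $(0,\infty)$, so $f\ge1$ and
$\inf f''>0$. Near $\rho_*$ the new function $A$ is
\[
A(\rho_*)+R(\rho-\rho_*)+\omega(\rho-\rho_*).
\]
Take $p_1-p_0=(R,0)$. Each small critical point $x$ of $\omega$ gives a stationary solution
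with energy $A(\rho_*)-R\rho_*+\omega(x)$. Let $\gm_*$ correspond to $x=0$. The points $x<0$
give (a), and the positive critical points give (b).
\end{proof}

\section{Flows of higher order}\label{higher}

Let $\mF$ be a functional of the form \eqref{general}, considered on curves with prescribed
end points and end tangents. Its $L^2$-gradient flow is supplemented by the $k$ natural
conditions at each end which cancel the remaining boundary terms of the first variation. For
$k=0$ this is the clamped problem of Section \ref{geometric}.

\begin{thm}\label{counter}
For each $k\ge1$ there is $F\in C^\infty(\R^{k+1})$ such that, for some $c>0$ and all
$w=(w_0,\dots,w_k)$,
\begin{equation}\label{coercive}
F(w)\ge c(1+|w|^2),\qquad \pd_{w_k}^2F(w)\ge c,
\end{equation}
and such that the following holds. For suitable distinct end points and suitable end
tangents, the gradient flow of $\mF$ has a smooth solution which satisfies Assumption
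\ref{bounded} and does not converge.
\end{thm}

We work with curves of positive curvature, parametrized by their tangent angle
$\theta\in[-a,a]$. In this section primes denote derivatives in $\theta$, and $r=1/\vk$. Put
$jv=(v,v',\dots,v^{(k-1)})$ and
\[
V=\Bigl\{v\in H^k(-a,a):\ \int v\cos\theta\,d\theta=\int v\sin\theta\,d\theta=0\Bigr\}.
\]

\begin{lem}\label{form}
There are $a\in(\pi,3\pi/2)$ and quadratic forms $b_\pm$ on $\R^k$ such that
\[
\fq(v)=\int_{-a}^a(v^{(k)})^2\,d\theta+b_-(jv(-a))+b_+(jv(a))
\]
is nonnegative on $V$ and has a two-dimensional kernel $V_0$. For some $\theta_*\in(-a,a)$,
the map $v\mapsto(v'(\theta_*),v''(\theta_*))$ is an isomorphism from $V_0$ to $\R^2$.
\end{lem}

\begin{proof}
If $k\ge2$, take any $a\in(\pi,3\pi/2)$ and $b_+=0$. For $w=(w_0,\dots,w_{k-1})$, the integral
$\int(v^{(k)})^2$ has a unique minimizer among the $v\in V$ with $jv(-a)=w$. The minimum is a
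quadratic form $Q(w)$. We take $b_-(w)=-Q(w)+\sum_{i\ge2}w_i^2$.

If $k=1$, write $\mathsf s=\sin a$ and $\mathsf c=\cos a$. The functions
\[
v_1=2\mathsf s\cos\theta-a-\mathsf{sc},\qquad
v_2=(a-\mathsf{sc})\theta-2(\mathsf s-a\mathsf c)\sin\theta
\]
belong to $V$. They are even and odd respectively, they do not vanish at $a$, and
\[
\frac{v_1'(a)}{v_1(a)}=\frac{2\mathsf s^2}{a-\mathsf{sc}},\qquad
\frac{v_2'(a)}{v_2(a)}=\frac{a+2a\mathsf c^2-3\mathsf{sc}}{a^2+a\mathsf{sc}-2\mathsf s^2}.
\]
The first ratio is the smaller one at $a=\pi$ and the larger one at $a=3\pi/2$. Choose $a$ at
which they have a common value $\beta$, and let $b_\pm(w)=-\beta w^2$. Integration by parts
shows that $v_1,v_2$ are $\fq$-orthogonal to $V$. Every $v\in V$ is a combination of
$v_1,v_2$ plus a function vanishing at $\pm a$, and on such functions $\fq$ is positive
definite. Hence $\fq\ge0$, with kernel spanned by $v_1,v_2$.

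In both cases each $v\in V_0$ has $v^{(2k)}\in\operatorname{span}\{\cos,\sin\}$, so it is
analytic. Since $\sin a\ne0$, the space $V$ contains no nonzero constant. The derivatives of
a basis of $V_0$ are therefore independent analytic functions, and their Wronskian is nonzero
at some $\theta_*$.
\end{proof}

We use the following case of the center manifold theorem in Hilbert spaces.

\begin{prop}[\cite{Mie}, {\cite[Chapter 2]{HI}}]\label{cm}
Let $\mathcal A$ be a self-adjoint operator with compact resolvent in a Hilbert space $H$,
with domain $D$. Let $R:D\times\R\to H$ be smooth near the origin, with $R(0,0)=0$ and
$D_uR(0,0)=0$. There is a $C^3$ map $w$ from a neighborhood of the origin in
$\ker\mathcal A\times\R$ to $D\cap(\ker\mathcal A)^\perp$, with $w(0,0)=0$ and $D_zw(0,0)=0$,
which has the following property. If $z(t)$ stays in this neighborhood and solves
\[
\dot z=\operatorname{pr}_{\ker\mathcal A}R(z+w(z,\delta),\delta),
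\]
then $u=z+w(z,\delta)$ solves $u_t=-\mathcal Au+R(u,\delta)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: the functional.}
Let $\bar\gm$ be a curve with radius of curvature $\bar r=\theta+2\pi$ on $[-a,a]$. It provides
the boundary data. Its end points are distinct, since
$\int\bar r\cos\theta\,d\theta=4\pi\sin a\ne0$. Choose a smooth function $Z$ on $\R^k$ with
\[
Z(jr)=\pm\tfrac12b_\pm\bigl(jr-j\bar r(\pm a)\bigr)\quad\text{whenever $r$ is near $\bar r(\pm a)$}.
\]
In the $(r,r')$-plane, use the coordinates $x=r-\bar r(\theta_*)$ and $y=r'-1-x^2$. For a
parameter $|\delta|\le1$, define
\[
\Pi=\chi(x,y)\,e^{-1/y}\bigl[\delta^2-(x-2\delta\sin\log y)^2\bigr]\quad(y>0),\qquad
\Pi=0\quad(y\le0).
\]
The cutoff $\chi$ equals one near the origin. We rescale it so that $\|\Pi\|_{C^2}\le1/2$ as a
function of $(r,r')$, which is possible because $e^{-1/y}$ is flat at $y=0$. Put
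\[
\widetilde F=\tfrac12\bigl(\pd_\theta^{k-1}(r'-1)\bigr)^2+\pd_\theta\bigl(Z(jr)\bigr)+\Pi(r,r')+C_1 .
\]
Since $\pd_\theta=\vk^{-1}\pd_s$, this is a function of $w=(\vk,\dots,\pd_s^k\vk)$ for $\vk>0$.
The jet $jr$ does not involve $w_k$, and $r^{(k)}$ is affine in $w_k$ with slope
$-\vk^{-k-2}$. Let $\chi_1(w_0,\dots,w_{k-1})$ be a cutoff with compact support in $\{w_0>0\}$,
equal to one near the values taken on $\bar\gm$. For large $C_1$, the function
\[
F=\chi_1\,\vk\widetilde F+(1-\chi_1)(1+|w|^2)
\]
satisfies \eqref{coercive}.

The admissible curves near $\bar\gm$ are $\gm_u=\bar\gm+u'\tau-u\nu$, where $u$ is small and
$u=u'=0$ at $\pm a$. Indeed, $\gm_u$ has radius of curvature $r=\bar r+v$ with $v=u+u''$, and
$u\mapsto v$ is an isomorphism from $H^{k+2}\cap H^2_0$ onto $V$. We have
\[
\mF(\gm_u)=2aC_1+\tfrac12\fq(v)+\mP(u),\qquad \mP(u):=\int_{-a}^a\Pi(r,r')\,d\theta .
\]
Along $\gm_u$ we have $x=\theta-\theta_*+v$ and $y=v'-x^2$. For small $u$, the set $\{y>0\}$ is
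therefore close to $\theta_*$, and $\chi=1$ on it.

Let $A$ be the self-adjoint operator in $L^2(-a,a)$ associated with the form $\fq(u+u'')$. Its
domain $D$ consists of the $u\in H^{2k+4}$ which satisfy $u=u'=0$ and the natural conditions
at $\pm a$. These conditions are linear. Let $B(u)$ be the $L^2(d\theta)$-gradient of $\mP$.
Since $\pd_t\gm_u\cdot\nu=-u_t$ and $ds=r\,d\theta$, the gradient flow is
\begin{equation}\label{uflow}
r\,u_t=-Au-B(u),\qquad u(t)\in D .
\end{equation}
The map $B:D\to L^2$ is smooth near zero, and $B(0)=0$, $DB(0)=0$. So Proposition \ref{cm}
applies to $\mathcal A=\bar r^{-1}A$ in $L^2(\bar r\,d\theta)$. It gives a planar differential
equation for $z\in\ker A\cong V_0$. Along its solutions the function
\[
\mG(z)=\mF(\gm_{z+w(z,\delta)})-2aC_1
\]
has derivative $-\int r\,u_t^2\,d\theta$, which is negative except at equilibria.

\smallskip
\emph{Step 2: the energy on the kernel.}
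For small $u=z\in\ker A$, the function $\theta\mapsto y$ has a unique maximum point, which is
nondegenerate. Let $X$ and $Y$ be the values of $x$ and $y$ there. To first order in $z$ we
have $(X,Y)=(v''(\theta_*)/2,\,v'(\theta_*))$. By Lemma \ref{form}, $(X,Y)$ are local
coordinates on $\ker A$.

By the Morse lemma we can write $y=Y-\sigma^2$, where $x$ and $d\theta/d\sigma>0$ are smooth
functions of $(\sigma,X,Y)$. For $Y>0$ we substitute $\sigma=Y\eta/\sqrt{1+Y\eta^2}$, so that
$1/y=1/Y+\eta^2$. This gives
\[
\mP(z)=Ye^{-1/Y}\,\Psi(X,Y,\log Y),
\]
where
\[
\Psi(X,Y,\lambda)=\int_\R e^{-\eta^2}
\Bigl[\delta^2-\bigl(x-2\delta\sin(\lambda-\log(1+Y\eta^2))\bigr)^2\Bigr]
\frac{d\theta}{d\sigma}\,\frac{d\eta}{(1+Y\eta^2)^{3/2}} .
\]
The function $\Psi$ is $C^1$ up to $Y=0$ and periodic in $\lambda$. Moreover
\begin{equation}\label{Psi0}
\Psi(X,0,\lambda)=c(X)\bigl[\delta^2-(X-2\delta\sin\lambda)^2\bigr],\qquad c(X)>0 .
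\end{equation}

We fix a small $\delta>0$, and then a small $Y_0>0$ depending on $\delta$. Let
\[
\mR=\{|X|\le4\delta,\ 0<Y\le Y_0\}.
\]
On $\mR$ we have $\pd_X\mP=Ye^{-1/Y}\Psi_X$ and $\pd_Y\mP=Y^{-1}e^{-1/Y}(\Psi+O(Y))$. The zeros
of \eqref{Psi0} in $X$ are simple. Hence
\begin{equation}\label{gradP}
|\pd_X\mP|+|\pd_Y\mP|\ge cYe^{-1/Y}\quad\text{on }\mR .
\end{equation}

\emph{Step 3: the energy on the center manifold.}
Let $u=z+w$ with $w=w(z,\delta)$. Then $u_t=\dot z+D_zw\,\dot z$, and $D_zw$ is small. Testing
\eqref{uflow} with $\dot z\in\ker A$ gives $\|u_t\|_{L^2}\le C\|B(u)\|_{L^2}$. As $Au=Aw$,
equation \eqref{uflow} then yields
\[
\|w\|_D\le C\|B(u)\|_{L^2}.
\]
Every derivative of $\Pi$ is $O(e^{-3/(4y)})$ for $y>0$ and vanishes for $y\le0$. On the segment
from $z$ to $u$ we have $\max y\le Y+C\|w\|_D$. With $Y_+=\max\{Y,0\}$, it follows that
$\|w\|_D\le C(Y_++\|w\|_D)^2$, and hence that $\|w\|_D\le CY_+^2$.

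In particular, the points with $Y\le0$ are equilibria. For $Y>0$ we get $\max y\le Y+CY^2$ on
the segment. So $\|w\|_D$, and the first two derivatives of $\mP$ along the segment, are
$O(e^{-3/(4Y)})$. Consequently
\begin{equation}\label{compare}
\mG(z)=\mP(z)+O(e^{-3/(2Y)}),\qquad d\mP(u)=d\mP(z)+O(e^{-3/(2Y)}).
\end{equation}
At an equilibrium, $d\mP(u)$ vanishes on $\ker A$. By \eqref{gradP} and \eqref{compare}, there
is thus no equilibrium in $\mR$ if $Y_0$ is small. Put $\Xi=X-2\delta\sin\log Y$. By
\eqref{Psi0} and \eqref{compare}, we also have on $\mR$
\begin{equation}\label{ridge}
\mG>0\ \text{ where }\Xi=0,\qquad \mG<0\ \text{ where }|\Xi|\ge\tfrac32\delta .
\end{equation}

\emph{Step 4: an oscillating orbit.}
The compact set $\mR\cap\{Y\ge Y_0/2\}$ contains no equilibrium. So along any orbit which
crosses it from $Y=Y_0/2$ to $Y=Y_0$, the function $\mG$ drops by at least some $c_0>0$. Choose
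$Y_1\in(0,Y_0/2)$ so small that $\mG<c_0$ on the segment
\[
\Sigma=\{Y=Y_1,\ |\Xi|\le\tfrac32\delta\}.
\]
An orbit starting on $\Sigma$ stays in the interior of $\mR$ as long as $\mG\ge0$. Indeed, it
cannot reach $Y=Y_0$ by the choice of $Y_1$, it cannot reach $|X|=4\delta$ by \eqref{ridge},
and it cannot reach the equilibria on $Y=0$ in finite time.

Let $\Sigma_\pm$ be the set of points of $\Sigma$ whose orbit reaches $\{\mG<0,\ \pm\Xi>0\}$
without leaving the interior of $\mR$. These sets are relatively open, and each contains an end
point of $\Sigma$. They are disjoint, by \eqref{ridge} and the monotonicity of $\mG$. As
$\Sigma$ is connected, one of its points lies in neither set. The orbit of that point stays in
$\mR\cap\{\mG\ge0\}$ for all times.

The limit points of this orbit are equilibria, so $Y(t)\to0$ and $\log Y(t)\to-\infty$. Since
$|\Xi|<\frac32\delta$ along the orbit,
\[
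\liminf_{t\to\infty}X(t)\le-\frac\delta2,\qquad \limsup_{t\to\infty}X(t)\ge\frac\delta2 .
\]
Hence $\gm_{u(t)}$ does not converge.

It remains to check the regularity. The functions $u,u_t,u_{tt}$ are bounded in $H^{2k+4}$. By
\eqref{uflow}, $u$ is therefore a classical solution whose derivatives up to order $2k+4$ are
uniformly H\"older continuous. The equation is uniformly parabolic. Its boundary conditions
are linear and come from a form which is coercive up to lower order terms, so they satisfy the
complementing condition. Iterating the Schauder estimates of \cite{Sol}, we bound all
derivatives of $u$ for $t\ge1$. After a shift of time, Assumption \ref{bounded} holds.
\end{proof}

\section{Appendix A}

We prove the differential inequality for the speed used in Section \ref{geometric}.

\begin{lem}\label{speed}
Let $\gm$ be a solution of \eqref{flow}, closed or subject to \eqref{bc}, along which $L$,
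$1/L$, $\|\vk\|_{L^2}$ and $1/f''(\vk)$ are bounded. Put
$H=1+\|h(m)\|_{L^\infty}+\|\vk\|_{L^\infty}^2$. Then
\[
\frac d{dt}g^2\le C(H^2+g^2)\,g^2 .
\]
\end{lem}

\begin{proof}
We reparametrize so that $\pd_t\gm=-G\nu$. Then
\[
\pd_t\,ds=\vk G\,ds,\qquad \pd_t\pd_s=\pd_s\pd_t-\vk G\pd_s,\qquad \theta_t=-G_s,\qquad
m_t=-f''(\vk)(G_{ss}+\vk^2G).
\]
It follows that
\[
P_t=(\vk m_t+nG_s)\,\tau+\bigl((m_t)_s-\vk nG-hG_s\bigr)\,\nu .
\]
At an end point we have $G=0$ and $G_sm_t=0$, by \eqref{bc}. We use $g^2=\int|P_s|^2ds$ and
$h_s=\vk n$, and integrate by parts:
\begin{align*}
\frac12\frac d{dt}g^2
&=-\int(G_s\nu-\vk G\tau)\cdot P_t\,ds-\frac12\int\vk G^3\,ds\\
&=-\int f''(\vk)(G_{ss}+\vk^2G)^2\,ds-\int h\,(G_s^2+2GG_{ss})\,ds-\frac12\int\vk G^3\,ds .
\end{align*}
Put $\Gamma=\|G_{ss}\|_{L^2}$. Then $\|G_s\|_{L^2}^2\le g\Gamma$ and
$\|G\|_{L^\infty}^2\le Cg(g+\Gamma)$. The right-hand side is therefore at most
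\[
-c\Gamma^2+CH^2g^2+3Hg\Gamma+Cg^2(g+\Gamma),
\]
and Young's inequality gives the claim.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Theorem \ref{uncond}]
Let $\gm$ be a solution on $[0,T)$. The hypotheses give $f\ge c(1+\vk^2)$. By \eqref{energy},
$L$ and $\|\vk\|_{L^2}$ are bounded. So is $1/L$, since either $L\ge|p_1-p_0|>0$ or
$\pi^2\le L\|\vk\|_{L^2}^2$. The derivative of $h(f'(\vk))$ in $\vk$ is $\vk f''(\vk)$, and hence
$h(m)\ge c\vk^2-f(0)$. Thus $H\le C(1+\|P\|_{L^\infty})$.

We claim that
\begin{equation}\label{Pbound}
\|P\|_{L^\infty}\le C(1+g).
\end{equation}
Fix $l>0$, independent of $t$, with $3l\le L$ and $\sqrt{3l}\,\|\vk\|_{L^2}\le1$. Then $\theta$
varies by at most $1$ on $[0,3l]$. There are $s_1\in[0,l]$ and $s_2\in[2l,3l]$ at which
$|\vk|\le C$, and hence $|m|+|h(m)|\le C$. By the mean value theorem, $|n(s_3)|\le C$ at some
point $s_3$ between them. Since $P_s=G\nu$, the oscillation of $P$ is at most $Cg$. So at every
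point of the curve
\[
|P\cdot\tau(s_1)|+|P\cdot\nu(s_3)|\le C(1+g).
\]
As $\det(\tau(s_1),\nu(s_3))\ge\cos1$, this proves \eqref{Pbound}.

Lemma \ref{speed} now gives $\frac d{dt}\log(1+g^2)\le Cg^2$. By \eqref{energy}, $g$ is bounded
independently of $T$. Then $\vk$ and $n$ are bounded by \eqref{Pbound}, and $m_{ss}=G-\vk h$ is
bounded in $L^2$. Hence $\gm$ is bounded in $H^4$, and $\pd_t\gm$ is bounded in $L^2$ as in
\eqref{velocity}.

On arcs and time intervals of a fixed small size, the curve is therefore the graph of a
function $u(x,t)$ over a fixed tangent line. This function solves
\[
u_t=-\frac{f''(\vk)}{(1+u_x^2)^2}\,u_{xxxx}+b(u_x,u_{xx},u_{xxx})
\]
with $b$ smooth. At an end point we have $u=0$, and either $u_x=0$ or
$u_{xx}=\alpha(1+u_x^2)^{3/2}$, where $f'(\alpha)=0$. By interpolation, $u$ is bounded in the
parabolic H\"older space $C^{7/2,\,7/8}$. So the leading coefficient and $b$ are bounded in
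$C^{1/2,\,1/8}$, and the boundary value of $u_{xx}$ at a Navier end is bounded in $C^{5/8}$.
The local Schauder estimates of \cite{Sol} then bound $u$ in $C^{9/2,\,9/8}$. By iteration they
bound all derivatives of $u$ away from $t=0$, independently of $T$.

If $T<\infty$, the curves converge smoothly as $t\to T$ to an immersion which satisfies the
compatibility conditions of every order. The standard short time existence theory, based on
\cite{Sol}, continues the solution beyond $T$. Thus a maximal solution is global and satisfies
Assumption \ref{bounded}. It converges by Theorem \ref{main}.
\end{proof}

\end{document}
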